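\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title[Arbitrary signature in every genus $g \geq 3$]
{Lefschetz fibrations of every genus $g \geq 3$ \\ with arbitrary signature via genus-$1$ fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g \geq 3$, we construct simply-connected minimal symplectic genus-$g$ Lefschetz fibrations over the $2$-sphere with any prescribed signature. Since the signature is negative when $g \leq 2$, this determines all the genera in which a Lefschetz fibration can have non-negative signature. In each fixed genus our examples fill a sector of the geography plane, and their slopes take every rational value between $2$ and $41/5$, or between $2$ and $35/4$ when $g \geq 4$. The positive factorizations are bred from a rational elliptic surface and an arrangement of elliptic curves in an abelian surface. They also yield a contact $3$-manifold whose Stein fillings realize every integer as their signature.
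\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Donaldson and Gompf \cite{Donaldson, GompfStipsicz}, closed symplectic $4$-manifolds are, up to blow-ups, the total spaces of Lefschetz fibrations over the $2$-sphere, which in turn are described by products of positive Dehn twists. The Euler characteristic of such a fibration only counts the twists. Its signature is much harder to control, and for a long time it was expected never to be positive; see \cite{Ozbagci} and \cite[Problems~7.4 and~7.5]{KorkmazStipsicz}. The signature is indeed negative when the fiber genus is $1$ or $2$. Baykur and Hamada disproved the conjecture with examples of genus $9$ and of arbitrarily high genera \cite{BaykurHamada}, and they have recently realized every signature in every odd genus $g \geq 7$ \cite[Theorem~C]{BaykurHamadaSections}. To our knowledge, no Lefschetz fibration over the sphere with non-negative signature has been known in genus $3$, in genus $5$, or in any even genus.

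Our first theorem settles the problem in all the remaining genera.

\begin{theorem} \label{main1}
For every $g \geq 3$ and every integer $s$, there are infinitely many genus-$g$ Lefschetz fibrations over $S^2$ whose total spaces are simply-connected minimal symplectic $4$-manifolds of signature $s$. When $g \geq 4$, they can be chosen with no reducible fibers. In particular, there is a genus-$g$ Lefschetz fibration over $S^2$ with non-negative signature if and only if $g \geq 3$.
\end{theorem}

\noindent We do not prescribe the spin type, as is done in \cite{BaykurHamada} for the genera treated there.

Theorem~\ref{main1} is a consequence of a result on the geography of Lefschetz fibrations of a fixed genus. The relative invariants of a genus-$g$ fibration $(X,f)$ are $\chi_f=\chi_h(X)+g-1$ and $K_f^2=c_1^2(X)+8(g-1)$, and its \emph{slope} is $K_f^2/\chi_f$. The signature is positive exactly when the slope exceeds $8$. Set
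\[ \mu_3=\frac{41}{5} \qquad \text{and} \qquad \mu_g=\frac{35}{4} \ \text{ for } g \geq 4 . \]

\begin{theorem} \label{main2}
For every $g \geq 3$ there are positive integers $N$ and $k$ with the following property. For any integers $\chi$ and $\kappa$ satisfying
\[ 2\chi+N \leq \kappa \leq \mu_g \, \chi-N, \]
there is a genus-$g$ Lefschetz fibration $(X,f)$ over $S^2$ with $\chi_f=\chi$ and $K_f^2=\kappa$. It has a section of self-intersection $-k$, its total space is simply-connected and minimal, and it has no reducible fibers if $g \geq 4$. Thus every rational number in the interval $(2,\mu_g)$ is the slope of a genus-$g$ Lefschetz fibration.
\end{theorem}

\noindent Slopes arbitrarily close to $2$ were obtained in every genus $g \geq 3$ by \c{C}engel and Korkmaz \cite{CengelKorkmaz}. Altun\"oz and \c{C}engel \cite{AltunozCengel} then realized each rational number in $(2,8)$, in a genus which depends on that number, and raised the problems of lowering the genus and of reaching slopes $8$ and above. Theorem~\ref{main2} does both.

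The integer $k$ in Theorem~\ref{main2} does not depend on $(\chi,\kappa)$, which has a consequence for Stein fillings. Ozbagci and Stipsicz conjectured that the Stein fillings of a given contact $3$-manifold have only finitely many Euler characteristics and signatures \cite{OzbagciStipsicz}. The counterexamples of Baykur and Van Horn-Morris \cite{BaykurVHM1} have signatures tending to $-\infty$. We show that there is no upper bound on the signature either.

\begin{theorem} \label{main3}
There is a closed contact $3$-manifold which has, for every integer $s$, infinitely many simply-connected Stein fillings of signature $s$ with pairwise distinct Euler characteristics.
\end{theorem}

Our construction is based on the \emph{breeding} technique of Baykur \cite{BaykurGenus3}. One embeds the monodromies of low genus fibrations with sections into a larger mapping class group, where the boundary twists turn into negative Dehn twists, and then cancels these against positive twists from the other embeddings. In \cite{BaykurGenus3, BaykurHamada, BaykurHamadaSections} the embeddings are arranged so that the curves to be canceled coincide, and this requires room in the fiber. We instead breed \emph{$n$-th powers} of relators. For the relators we use, the twists to be canceled then accumulate on a fixed finite set of non-separating curves, and $t_a^{n}$ can be canceled against $t_b^{-n}$ at a cost independent of $n$, wherever the curves $a$ and $b$ are. A handle of the base can be removed at a bounded cost as well. So the embeddings need not match at all, fibrations over the torus can serve as building blocks, and only the total numbers of twists have to be balanced.

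That $t_a^n t_b^{-n}$ is a single commutator is a familiar fact (e.g.\ \cite{KorkmazOzbagci}). Its use for producing long positive factorizations is due to Baykur and Van Horn-Morris \cite{BaykurVHM1, BaykurVHM2}, and was refined in \cite{DalyanKorkmazPamuk, BaykurMondenVHM}. What is new here is the combination of this idea with breeding, and a pair of building blocks for which the balance comes out with positive signature. Both blocks have genus $1$. The first is Beauville's elliptic surface with two fibers of type $I_5$ \cite{Beauville}, which supplies positive twists. The second is an arrangement of elliptic curves of the kind used by Hirzebruch \cite{Hirzebruch}, which uses them up and raises the signature.

\section{Preliminaries} \label{preliminaries}

We fix our conventions and list the standard results we will use. General references are \cite{GompfStipsicz, FarbMargalit}.

\subsection{Lefschetz fibrations} \

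A \emph{Lefschetz fibration} is a smooth surjection from a closed oriented $4$-manifold to a closed oriented surface, each of whose critical points is modeled on $(z_1,z_2) \mapsto z_1z_2$ in orientation-preserving charts. If the \emph{negative} model $(z_1,z_2) \mapsto z_1\bar z_2$ is also allowed, the fibration is \emph{achiral}. The \emph{genus} is that of a regular fiber. After a small perturbation each singular fiber contains one critical point, and it is \emph{reducible} when its vanishing cycle separates the fiber.

The Lefschetz fibrations in our theorems are over $S^2$, have at least one critical point, and are \emph{relatively minimal}, that is, no vanishing cycle is null-homotopic. Our building blocks are not subject to these restrictions. The total space of a Lefschetz fibration of genus $g \geq 2$ is symplectic \cite{GompfStipsicz}. By a theorem of Usher \cite{Usher}, the fiber sum of two relatively minimal Lefschetz fibrations over $S^2$ of positive genus, each with at least one critical point, is a minimal symplectic $4$-manifold.

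\subsection{Positive factorizations} \

Let $\Sigma_g^m$ be a compact connected oriented surface of genus $g$ with $m$ boundary components, and let $\Gamma_g^m$ be its mapping class group, with the boundary fixed pointwise. We omit $m$ when it is zero. We write $t_c$ for the right-handed Dehn twist along $c$, and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$.

Suppose that a genus-$g$ Lefschetz fibration over $\Sigma_h$, where $h \in \{0,1\}$, has disjoint sections $S_1,\ldots,S_m$ with $S_i^2=-\psi_i$. Removing neighborhoods of the sections gives the monodromy relation
\begin{equation} \label{monodromy}
t_{c_1} \cdots t_{c_r} \, [\alpha,\beta] = t_{\delta_1}^{\psi_1} \cdots t_{\delta_m}^{\psi_m} \quad \text{in } \Gamma_g^m .
\end{equation}
Here the $c_j$ are the vanishing cycles, $\delta_i$ is parallel to the $i$-th boundary component, and $\alpha,\beta$ are the monodromies along the handle of the base. The commutator is absent when $h=0$. Conversely, such a relation determines a fibration with sections; see \cite{Smith, BaykurKorkmazMonden}. Negative critical points correspond to factors $t_{c_j}^{-1}$. For $g \geq 2$ an achiral fibration is determined by its monodromy in $\Gamma_g$.

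When $m=1$ we write $t_\partial$ for the boundary twist. The group $\Gamma_g^1$ acts transitively on non-separating curves, and for $g \geq 2$ it is generated by the twists along them. If $d_1,\ldots,d_{2g}$ is a chain of curves whose regular neighborhood is $\Sigma_g^1$, the \emph{chain relation} reads
\begin{equation} \label{chain}
(t_{d_1} \cdots t_{d_{2g}})^{4g+2}=t_\partial .
\end{equation}
The curves $d_i$ are non-separating, and they normally generate $\pi_1(\Sigma_g^1)$.

\subsection{Signature and slope} \

Let $(X,f)$ be a genus-$g$ Lefschetz fibration over $S^2$ with $\ell$ critical points and signature $\sigma$. Then $\eu(X)=4-4g+\ell$. From $\chi_h=(\eu+\sigma)/4$ and $c_1^2=2\eu+3\sigma$ we get
\begin{equation} \label{invariants}
\chi_f=\frac{\ell+\sigma}{4}, \qquad K_f^2=2\ell+3\sigma, \qquad \sigma=K_f^2-8\chi_f .
\end{equation}
Both $\chi_f$ and $K_f^2$ are integers. If $g=1$, then $\sigma=-2\ell/3$. If $g=2$, with $\ell_0$ non-separating and $\ell_1$ separating vanishing cycles, then $\sigma=-(3\ell_0+\ell_1)/5$ \cite{Matsumoto}. There are no relatively minimal fibrations of genus $0$ with critical points. So $\sigma<0$ whenever $g \leq 2$.

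All our signature calculations rest on Novikov additivity: the signature is additive under gluing $4$-manifolds along entire boundary components, and it does not change when two boundary components of the same $4$-manifold are glued together.

\section{Positive signature via genus-$1$ fibrations} \label{Sec:construction}

From now on we fix $g \geq 3$. In this section we build genus-$g$ Lefschetz fibrations over $S^2$ with arbitrarily large signature.

\subsection{Breeding genus-$g$ relators from genus-$1$ fibrations} \

To keep track of signatures, we work in a central extension of $\Gamma_g^1$, as in \cite{Gervais, EndoNagami}. Call a simple closed curve on $\Sigma_g^1$ \emph{essential} if it is not null-homotopic in the capped surface $\Sigma_g$. Let $\G$ be the group with one generator $T_c$ for each isotopy class of essential curves, subject to the relations
\begin{equation} \label{hurwitz}
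T_a T_b = T_{t_a(b)} T_a .
\end{equation}
The assignment $T_c \mapsto t_c$ defines a surjection $\pi \colon \G \to \Gamma_g^1$, and \eqref{hurwitz} implies that
\begin{equation} \label{conjugation}
u \, T_c \, u^{-1} = T_{\pi(u)(c)} \quad \text{for all } u \in \G .
\end{equation}
Hence $u$ commutes with $T_c$ whenever $\pi(u)$ fixes the isotopy class of $c$. In particular, the subgroups
\[ \R=\ker \pi \qquad \text{and} \qquad \widehat\R=\pi^{-1}(\langle t_\partial \rangle) \]
are central. We refer to the elements of $\R$ as \emph{relators}. An element of $\G$ is \emph{positive} if it is a product of generators $T_c$, without inverses, and it is \emph{strongly positive} if all the curves $c$ in some such product are non-separating. By \eqref{conjugation}, both properties are preserved under conjugation. We denote the exponent sum by $\ell \colon \G \to \Z$.

A word $w$ in the letters $T_c^{\pm 1}$ which represents an element of $\widehat\R$ prescribes an achiral genus-$g$ Lefschetz fibration $X_w \to S^2$.

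\begin{lemma} \label{signature}
The signature of $X_w$ depends only on the element of $\widehat\R$ represented by $w$, and it defines a homomorphism $\sigma \colon \widehat\R \to \Z$.

Moreover, let $w,w'$ be words and let $A,B \in \G$ be such that $w[A,B]w' \in \R$. Then $\sigma(w[A,B]w')$ is the signature of the achiral Lefschetz fibration over the torus whose critical points are given by the letters of $w$ and $w'$, and whose handle monodromies are given by $\pi(A)$ and $\pi(B)$.
\end{lemma}

\begin{proof}
Two words representing the same element of $\G$ are related by substitutions \eqref{hurwitz}, and by insertions and deletions of pairs $T_c^{\pm 1}T_c^{\mp 1}$. The substitutions are Hurwitz moves, which do not change the fibration. An insertion is a fiber sum with the fibration of the word $T_c^{\pm 1}T_c^{\mp 1}$. The total space of that fibration is the double of a neighborhood of a singular fiber, so it has signature zero. Since the signature is additive under fiber sums, $\sigma$ is well-defined and is a homomorphism.

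For the second claim, choose a word $v$ for $A$, and let $v'$ be the word obtained by applying $\pi(B)$ to each of its curves. By \eqref{conjugation}, the word $w \, v \, (v')^{-1} w'$ represents $w[A,B]w'$. In the corresponding fibration over $S^2$, take disjoint disks $D_1$ and $D_2$ containing the critical values of the subwords $v$ and $(v')^{-1}$. A reflection of the base, together with $\pi(B)$ on the fiber, gives an orientation-reversing isomorphism between the fibrations over $D_1$ and $D_2$. The signatures of these two pieces therefore add up to zero. Removing them, and gluing the two resulting boundary components by this isomorphism, produces the stated fibration over the torus and leaves the signature unchanged.
\end{proof}

We now describe our embeddings of $\Sigma_1^m$ into $\Sigma_g^1$. Partition the boundary components of $\Sigma_1^m$ into blocks of sizes $m_1,\ldots,m_p \geq 2$, and glue a sphere with $m_i$ holes to the $i$-th block. This gives a closed surface of genus $g_0=1+\sum (m_i-1)$. If $g \geq g_0$, we add $g-g_0$ handles and one boundary component to one of the glued spheres, and obtain $\Sigma_1^m \subset \Sigma_g^1$. The block sizes we will use are
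\begin{equation} \label{blocks}
(2), \ (3), \ (2,2) \ \text{ for } g \geq 3, \qquad \text{and} \qquad (2,3), \ (2,2,2) \ \text{ for } g \geq 4 .
\end{equation}
A non-separating curve of $\Sigma_1^m$ stays non-separating in $\Sigma_g^1$. A curve which cuts off a disk with holes from $\Sigma_1^m$ becomes non-separating as soon as this disk contains some, but not all, of the holes of one block. In particular every $\delta_i$ is non-separating. If the disk contains all the holes, the curve bounds a one-holed torus on its other side, so it is separating but essential.

\begin{lemma} \label{breeding}
Let $Y \to \Sigma_h$, where $h \in \{0,1\}$, be a genus-$1$ Lefschetz fibration with $m$ disjoint sections and monodromy \eqref{monodromy}, where all $\psi_i>0$. Set $\psi=\sum \psi_i$. Embed $\Sigma_1^m$ into $\Sigma_g^1$ as above, and suppose that all the $c_j$ become essential. Extend $\alpha$ and $\beta$ by the identity, and lift them to $A,B \in \G$. Then the relator
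\[ z=T_{c_1} \cdots T_{c_r} \, [A,B] \; T_{\delta_1}^{-\psi_1} \cdots T_{\delta_m}^{-\psi_m} \]
has $\ell(z)=r-\psi$ and $\sigma(z)=\sigma(Y)+\psi$.
\end{lemma}

\begin{proof}
The value of $\ell$ is clear. By Lemma~\ref{signature}, $\sigma(z)$ is the signature of the achiral genus-$g$ fibration $Z \to \Sigma_h$ with the displayed monodromy. As in \cite{BaykurGenus3}, we calculate it by writing $Z$ as a sum along sections.

Let $F$ be the closed, possibly disconnected, surface obtained from the complement of $\Sigma_1^m$ in $\Sigma_g$ by capping off its $m$ boundary circles. The centers of the caps give $m$ constant sections of $\Sigma_h \times F \to \Sigma_h$. Perform a blow-up with the reversed orientation at $\psi_i$ points of the $i$-th section, for each $i$. The result is an achiral fibration on
\[ Y'=(\Sigma_h \times F) \, \# \, \psi \, \CP , \]
with $\psi_i$ negative critical points along the vanishing cycle $\delta_i$, and with disjoint sections of self-intersections $+\psi_i$. We have $\sigma(Y')=\psi$.

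Remove neighborhoods of the sections from $Y$ and from $Y'$, and glue the resulting circle bundles fiberwise. This yields $Z$. The disk bundles we removed come in pairs with opposite Euler numbers, so their signatures cancel. Hence $\sigma(Z)=\sigma(Y)+\sigma(Y')$.
\end{proof}

\subsection{Canceling powers of Dehn twists} \

For $u \in \G$, let $\|u\| \in \{0,1,2,\ldots,\infty\}$ be the least number of letters $T_c^{\pm 1}$, \emph{with $c$ non-separating}, whose product is $u$. This function is subadditive, and it is invariant under inversion and conjugation. (See \cite{BuragoIvanovPolterovich} for such norms in general.) For sequences $(u_n)$ and $(v_n)$ in $\G$, indexed by $n \geq 0$, write
\[ u_n \approx v_n \quad \text{if} \quad \sup_n \| u_n v_n^{-1} \| < \infty . \]
Because the norm is conjugation invariant, the bounded sequences form a normal subgroup of the group of all sequences. So $\approx$ is an equivalence relation which respects termwise products.

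Fix a non-separating curve $a$ and set $T=T_a$. Let
\[ \Omega=(T_{d_1} \cdots T_{d_{2g}})^{4g+2} . \]
By \eqref{chain}, $\pi(\Omega)=t_\partial$, so $\Omega$ is central.

\begin{lemma} \label{cancel}
The following hold in $\G$.
\begin{enumerate}[\rm (a)]
\item $[u_n,B] \approx 1$ for every fixed $B \in \G$ and every sequence $(u_n)$.
\item If $a_1,\ldots,a_p$ are non-separating curves and $k_1,\ldots,k_p \in \Z$, then
\[ T_{a_1}^{k_1 n} \cdots T_{a_p}^{k_p n} \approx T^{(k_1+\cdots+k_p)n} . \]
\item If $\|u\| \leq k$, then $u \, \Omega^k$ is strongly positive.
\item If $u_n \approx P_n$ and every $P_n$ is positive, then there is a $k \geq 1$ such that $u_n \Omega^k$ is positive for all $n$. The same holds with strongly positive in place of positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Gamma_g^1$ is generated by non-separating twists, there is a $B' \in \G$ of finite norm with $\pi(B')=\pi(B)$. As $\R$ is central, $[u_n,B]=(u_nB'u_n^{-1})(B')^{-1}$, which has norm at most $2\|B'\|$.

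(b) Choose $B_i \in \G$ with $\pi(B_i)(a)=a_i$. Then $T_{a_i}^{k_in}=B_i \, T^{k_in}B_i^{-1} \approx T^{k_in}$ by \eqref{conjugation} and (a). Now multiply these together.

(c) The element $T_{d_1}^{-1}\Omega$ is strongly positive. For any non-separating $c$, the element $T_c^{-1}\Omega$ is conjugate to it, because $\Omega$ is central. Write $u$ as a product of at most $k$ non-separating letters, and move one copy of $\Omega$ next to each negative letter. The remaining copies of $\Omega$ are strongly positive themselves.

(d) Write $u_n=v_nP_n$ with $\|v_n\| \leq k$ for all $n$. Then $u_n\Omega^k=(v_n\Omega^k)P_n$, and we apply (c).
\end{proof}

\subsection{The two building blocks} \

Our first building block is the elliptic surface $Y \to \mathbb{CP}^1$ with Weierstrass equation
\[ y^2+(1-t)xy-ty=x^3-tx^2 . \]
It is a rational elliptic surface, so $\sigma(Y)=-8$ and every section has self-intersection $-1$. Its singular fibers have types $I_5, I_1, I_1, I_5$, and the point $(0,0)$ generates a group of five torsion sections \cite{Beauville, MirandaPersson}. Distinct torsion sections of a complex elliptic surface are disjoint \cite[Lecture~VII]{Miranda}.

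Choose $m$ of these sections, where $2 \leq m \leq 4$, or $m=5$ if $g \geq 4$. Embed $\Sigma_1^m$ into $\Sigma_g^1$ with the block sizes in \eqref{blocks}. All twelve vanishing cycles are non-separating in the torus, and hence in $\Sigma_g^1$. The five nodes of a fiber of type $I_5$ give five pairwise disjoint vanishing cycles in $\Sigma_1^m$. So the relator of Lemma~\ref{breeding} has the form
\begin{equation} \label{xrelator}
x_m=M \, P \, M' \, D^{-1}, \qquad D=T_{\delta_1} \cdots T_{\delta_m} ,
\end{equation}
where each of $M$ and $M'$ is a product of five \emph{commuting} non-separating letters, and $P$ is the product of the two non-separating letters coming from the fibers of type $I_1$.

\begin{lemma} \label{source}
We have $\ell(x_m)=12-m$ and $\sigma(x_m)=m-8$. There are strongly positive elements $P_n$ such that
\[ x_m^n \approx P_n \, T^{(10-m)n} . \]
\end{lemma}

\begin{proof}
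The values of $\ell$ and $\sigma$ are given by Lemma~\ref{breeding}. Rewrite \eqref{xrelator} as
\[ MP=x_m \, D \, (M')^{-1} . \]
The three factors on the right commute, since $x_m$ is central and the $\delta_i$ are disjoint from all the vanishing cycles. Taking $n$-th powers gives
\[ P_n M^n=x_m^n \, D^n (M')^{-n}, \qquad \text{where } \ P_n=(MPM^{-1})(M^2PM^{-2}) \cdots (M^nPM^{-n}) . \]
The element $P_n$ is strongly positive, and $x_m^n=P_n \, M^n (M')^n D^{-n}$. Within each of $M$, $M'$ and $D$ the letters commute, so Lemma~\ref{cancel}(b) gives $M^n \approx T^{5n}$, $(M')^n \approx T^{5n}$ and $D^{-n} \approx T^{-mn}$.
\end{proof}

Our second building block is a fibration over the torus. Let $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$. Multiplication by $\zeta$ has $|1-\zeta|^2=3$ fixed points on $E$. Call the set of these points $\Phi$. The projection $E \times E \to E$, $(x,y) \mapsto x$, has the sections
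\[ L_i=\{ y=\zeta^i x \} \ \ (i=0,1,2) \qquad \text{and} \qquad H_q=\{ y=q \} \ \ (q \in \Phi) . \]
Each has self-intersection zero, being a translate of an elliptic subgroup. Arrangements of this kind come from the study of non-compact ball quotients \cite{Hirzebruch, Holzapfel, DiCerboStover}, but we only need their intersection pattern.

For $i \neq i'$, the number $\zeta^i-\zeta^{i'}$ is a unit times $1-\zeta$. So $L_i$ and $L_{i'}$ meet exactly at the three points $(q,q)$ with $q \in \Phi$. The curves $L_i$ and $H_q$ meet only at $(q,q)$, since $\zeta^ix=q$ forces $x=q$. The curves $H_q$ are pairwise disjoint. At $(q,q)$, the four sections $L_0,L_1,L_2,H_q$ and the fiber have pairwise distinct tangent lines.

Blow up the three points $(q,q)$. We get a genus-$1$ Lefschetz fibration
\[ (E \times E) \, \# \, 3 \, \CPb \longrightarrow E \]
of signature $-3$, with three critical points. The proper transforms of the six curves are disjoint sections, with $L_i^2=-3$ and $H_q^2=-1$. The singular fiber over $q$ is the union of a torus and an exceptional sphere, and the sections which meet the sphere are $L_0,L_1,L_2$ and $H_q$. So the vanishing cycle $c_q$ cuts off a disk containing exactly the holes of these sections.

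We use this fibration in two ways.
\begin{itemize}
\item For $g \geq 3$, keep the sections $L_0,L_1,L_2,H_0$, so that $\psi=10$, and embed $\Sigma_1^4$ with block sizes $(2,2)$. The curve $c_0$ encloses all four holes, so it is separating and essential. The other two vanishing cycles enclose three holes, so they are non-separating. Call the resulting relator $y_{10}$.
\item For $g \geq 4$, keep all six sections, so that $\psi=12$, and embed $\Sigma_1^6$ with block sizes $(2,2,2)$, pairing each $L_i$ with one of the $H_q$. Each vanishing cycle encloses all three $L_i$ but only one $H_q$, so all three are non-separating. Call the resulting relator $y_{12}$.
\end{itemize}
In both cases the relator has the form
\begin{equation} \label{yrelator}
y_\psi=Q \, [A,B] \, D^{-1}, \qquad D=T_{\delta_1}^{\psi_1} \cdots T_{\delta_m}^{\psi_m},
\end{equation}
where $Q$ is the product of the three letters $T_{c_q}$.

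\begin{lemma} \label{sink}
We have $\ell(y_\psi)=3-\psi$ and $\sigma(y_\psi)=\psi-3$. There are positive elements $Q_n$ such that
\[ y_\psi^n \approx Q_n \, T^{-\psi n} . \]
If $\psi=12$, the $Q_n$ are strongly positive.
\end{lemma}

\begin{proof}
The values of $\ell$ and $\sigma$ are again given by Lemma~\ref{breeding}. Rewrite \eqref{yrelator} as
\[ QA=y_\psi \, D \, (BAB^{-1}) . \]
The three factors on the right commute, since $y_\psi$ is central and $\pi(A),\pi(B)$ fix each $\delta_i$. Taking $n$-th powers gives
\[ Q_nA^n=y_\psi^n \, D^n \, BA^nB^{-1}, \qquad \text{where } \ Q_n=Q \, (AQA^{-1}) \cdots (A^{n-1}QA^{1-n}) . \]
The element $Q_n$ is a product of conjugates of $Q$, so it is positive, and it is strongly positive if $\psi=12$. We have $y_\psi^n=Q_n \, [A^n,B] \, D^{-n}$. Now $[A^n,B] \approx 1$ by Lemma~\ref{cancel}(a), and $D^{-n} \approx T^{-\psi n}$ by Lemma~\ref{cancel}(b).
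\end{proof}

\subsection{Fibrations with positive signature} \label{Sec:positive} \

We treat first the combination which is available in genus $3$. By Lemmas~\ref{source} and~\ref{sink}, each copy of $x_4$ provides six twists and each copy of $y_{10}$ needs ten. So we breed five copies of the former with three of the latter, and set
\[ z=x_4^5 \, y_{10}^3 . \]
Since relators are central,
\[ z^n=x_4^{5n} \, y_{10}^{3n} \approx P_{5n} \, \bigl( T^{30n} \, Q_{3n} \, T^{-30n} \bigr) , \]
and the right-hand side is positive. By Lemma~\ref{cancel}(d), there is a $k \geq 1$ such that $z^n\Omega^k$ is positive for all $n \geq 0$. Moreover,
\begin{equation} \label{zvalues}
\ell(z)=5 \cdot 8+3 \cdot (-7)=19, \qquad \sigma(z)=5 \cdot (-4)+3 \cdot 7=1 .
\end{equation}
A positive word for $z^n\Omega^k$ is a factorization of $t_\partial^k$ into positive Dehn twists along essential curves. It therefore prescribes a relatively minimal Lefschetz fibration over $S^2$, whose signature is $n \, \sigma(z)+k \, \sigma(\Omega)$ by Lemma~\ref{signature}. This establishes the following.

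\begin{theorem} \label{positive}
For every $g \geq 3$ there is a $k \geq 1$ such that, for all $n \geq 0$, there is a genus-$g$ Lefschetz fibration over $S^2$ with $19n+k \, \ell(\Omega)$ critical points and signature $n+k \, \sigma(\Omega)$. In particular, the signature is positive for all large $n$.
\end{theorem}

\begin{remark}
The margin in \eqref{zvalues} is narrow. The relator $x_4$ lowers the signature by $2/3$ for each twist it provides, and $y_{10}$ raises it by $7/10$ for each twist it needs. The two fibers of type $I_5$ are what keep the first number low: ten of the twelve twists of the elliptic surface lie in two commuting families, and so they survive as powers in $x_4^n$.
\end{remark}

\section{Geography in a fixed genus}

We now improve the construction for $g \geq 4$, and then prove the theorems stated in the introduction.

\subsection{Fibrations with irreducible fibers} \

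For $g \geq 4$ we can use all the sections of both building blocks. Each copy of $x_5$ provides five twists and each copy of $y_{12}$ needs twelve, so we set
\[ z'=x_5^{12} \, y_{12}^5 . \]
As before,
\[ (z')^n \approx P_{12n} \, \bigl( T^{60n} \, Q_{5n} \, T^{-60n} \bigr), \]
where $P_{12n}$ and $Q_{5n}$ now belong to $x_5$ and $y_{12}$. This time the right-hand side is strongly positive, and
\begin{equation} \label{zprimevalues}
\ell(z')=12 \cdot 7+5 \cdot (-9)=39, \qquad \sigma(z')=12 \cdot (-3)+5 \cdot 9=9 .
\end{equation}

\subsection{Characteristic numbers of the fibrations} \

In view of \eqref{invariants}, define the homomorphism
\[ \nu \colon \widehat\R \to \mathbb{Q}^2, \qquad \nu(u)=\Bigl( \frac{\ell(u)+\sigma(u)}{4} , \ 2\ell(u)+3\sigma(u) \Bigr) . \]
When $u$ is positive, $\nu(u)$ is the pair $(\chi_f,K_f^2)$ of the Lefschetz fibration prescribed by any positive word for $u$. In particular $\nu(\Omega) \in \Z^2$. From Lemma~\ref{source}, \eqref{zvalues} and \eqref{zprimevalues} we get
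\[ \nu(x_m)=(1,m), \qquad \nu(z)=(5,41), \qquad \nu(z')=(12,105) . \]

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $z_g=z$ if $g=3$, and $z_g=z'$ if $g \geq 4$. The vectors $\nu(x_2)=(1,2)$ and $\nu(z_g)$ span the cone
\[ \Lambda=\{ (\chi,\kappa) \in \mathbb{R}^2 \mid 2\chi \leq \kappa \leq \mu_g \, \chi \} . \]
Every integer point of $\Lambda$ can be written as
\[ p \, \nu(x_2)+q \, \nu(z_g)+\rho , \]
where $p,q \geq 0$ are integers, and $\rho$ is one of the finitely many integer points of the parallelogram spanned by these two vectors. Since $\nu(x_2)=(1,2)$ and $\nu(x_3)=(1,3)$ generate $\Z^2$, for each such $\rho$ we can fix a product $u_\rho$ of powers of $x_2$ and $x_3$ with $\nu(u_\rho)=\rho$. All the letters in \eqref{xrelator} are non-separating, so $\|u_\rho\|<\infty$.

By Lemma~\ref{source}, $x_2^p \approx P_p \, T^{8p}$, which is strongly positive. Lemma~\ref{cancel}(c) and~(d) now give positive integers $k_1,k_2,k_3$, independent of $p,q$ and $\rho$, such that
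\[ x_2^p \, \Omega^{k_1}, \qquad z_g^q \, \Omega^{k_2}, \qquad u_\rho \, \Omega^{k_3} \]
are all positive, and all strongly positive if $g \geq 4$. Write each of them as such a word, and let $W_0$ be the product of the three words. Set
\[ W=W_0 \, \Omega \qquad \text{and} \qquad k=k_1+k_2+k_3+1 . \]
Then $W$ is a positive factorization of $t_\partial^k$ in $\Gamma_g^1$ along essential curves. It prescribes a genus-$g$ Lefschetz fibration $(X,f)$ over $S^2$ with a section of self-intersection $-k$, with no reducible fibers if $g \geq 4$, and with
\[ (\chi_f,K_f^2)=p \, \nu(x_2)+q \, \nu(z_g)+\rho+k \, \nu(\Omega) . \]
So every integer point of $\Lambda+k \, \nu(\Omega)$ is realized. If $k \, \nu(\Omega)=(\chi_0,\kappa_0)$, this translated cone contains the region in the theorem for any positive integer $N \geq \max \{ \kappa_0-2\chi_0 , \ \mu_g\chi_0-\kappa_0 \}$.

The group $\pi_1(X)$ is a quotient of $\pi_1(\Sigma_g)$ in which all the vanishing cycles are trivial. These include $d_1,\ldots,d_{2g}$, so $X$ is simply-connected. The word $W_0$ is non-empty, because $\pi(W_0)=t_\partial^{k-1} \neq 1$. Hence $(X,f)$ is the fiber sum of the two relatively minimal fibrations prescribed by $W_0$ and $\Omega$, each with critical points, and $X$ is minimal by Usher's theorem.

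Finally, if $r \in (2,\mu_g)$ is rational, then $(\chi,r\chi)$ is an integer point of the region whenever $\chi$ is a large multiple of the denominator of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $2<8<\mu_g$, the pair $(\chi,8\chi+s)$ satisfies the inequalities of Theorem~\ref{main2} for all large $\chi$. By \eqref{invariants}, the corresponding fibration has signature $s$ and has $4\chi-s$ critical points. Different values of $\chi$ thus give total spaces with different Euler characteristics. The last assertion follows because the signature is negative for $g \leq 2$, as recalled in Section~\ref{preliminaries}.
\end{proof}

\begin{remark}
A fiber sum with the trivial bundle $\Sigma_h \times \Sigma_g \to \Sigma_h$ does not change the signature. So for every $g \geq 3$ and every $h \geq 0$, each integer is the signature of a relatively minimal genus-$g$ Lefschetz fibration over $\Sigma_h$.
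\end{remark}

\subsection{Stein fillings with arbitrary signature} \

A factorization of $\phi \in \Gamma_g^1$ into positive Dehn twists along non-separating curves prescribes a Lefschetz fibration over the disk with fiber $\Sigma_g^1$. Its total space is a Stein filling of the contact $3$-manifold supported by the open book $(\Sigma_g^1,\phi)$ \cite{LoiPiergallini, AkbulutOzbagci, Plamenevskaya}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Fix any $g \geq 4$, and let $k$ be as in Theorem~\ref{main2}. Every word $W$ in the proof of that theorem is a factorization of the same mapping class $t_\partial^k$ along non-separating curves. So each gives a Stein filling $V$ of the contact $3$-manifold supported by $(\Sigma_g^1,t_\partial^k)$. It is simply-connected, since its vanishing cycles include $d_1,\ldots,d_{2g}$.

The closed manifold $X$ is the union of $V$ and a regular neighborhood of a fiber and the section. This neighborhood has the intersection form
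\[ \begin{pmatrix} 0 & 1 \\ 1 & -k \end{pmatrix}, \]
which has signature zero. Therefore $\sigma(V)=\sigma(X)$, while $\eu(V)=1-2g+\ell(W)$. Taking $(\chi_f,K_f^2)=(\chi,8\chi+s)$ for all large $\chi$, we get fillings with $\sigma(V)=s$ and $\eu(V)=1-2g+4\chi-s$.
\end{proof}

\subsection{The upper bound on the slope of a genus-$g$ fibration} \

The slope of a Lefschetz fibration over $S^2$ is at most $10$ \cite{Ozbagci}. Since
\[ c_1^2(X)-9\chi_h(X)=K_f^2-9\chi_f+g-1 , \]
a fibration of genus $g \geq 2$ and slope at least $9$ would yield, through fiber sums, arbitrarily large minimal symplectic $4$-manifolds violating the Bogomolov--Miyaoka--Yau inequality. We have no reason to think that the constants $\mu_g$ in Theorem~\ref{main2} are optimal. Moreover, our genus-$3$ examples depend on the separating vanishing cycle $c_0$, and we have made no attempt to preserve a spin structure. This leaves the following open.

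\begin{question}
What is the supremum of the slopes of genus-$g$ Lefschetz fibrations over $S^2$, for a given $g \geq 3$? Is there a genus-$3$ Lefschetz fibration over $S^2$ with non-negative signature and no reducible fibers? For which $g$ is there a spin genus-$g$ Lefschetz fibration over $S^2$ with non-negative signature?
\end{question}

\end{document}
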